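\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
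\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Uniformization of locally homogeneous\\ non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the universal covers of all compact locally homogeneous Hermitian manifolds with vanishing first Bott--Chern class. They are the products of $\C^m$, a simply connected complex semisimple Lie group and copies of the $7$-dimensional affine quadric. Every non-compact simple factor of the symmetry algebra is complex or isomorphic to $\so(7,1)$. For Lie groups we obtain that a unimodular Lie algebra with a closed complex volume form has a complex Levi factor, which extends a theorem of Otal and Ugarte from dimension six to all dimensions, and we classify these complex structures on semisimple Lie algebras. Finally, a compact quotient of a Lie group with an invariant hypercomplex structure of holonomy contained in $\SL(n,\HH)$ is shown to be a solvmanifold.
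\end{abstract}

\tableofcontents

\section{Introduction and basic notions}

\subsection{Introduction}

A compact complex manifold whose first Bott--Chern class $c_1^{BC}$ vanishes is called a non-K\"ahler Calabi--Yau manifold \cite{To}. This includes all compact complex manifolds with trivial or torsion canonical bundle. In the K\"ahler case the Beauville--Bogomolov theorem describes the universal cover, and in the locally homogeneous K\"ahler case this cover is $\C^n$. Without the K\"ahler condition, locally homogeneous manifolds are a main source of examples. Among them are the complex parallelizable manifolds and all nilmanifolds with an invariant complex structure \cite{Sa,BDV}. This raises two questions: which Lie groups act transitively on the universal cover of such a manifold, and which complex manifolds arise as covers?

The first question has been answered for Lie groups of real dimension six with an invariant holomorphic volume form. The nilpotent case is due to S.~Salamon \cite{Sa} and the solvable case to A.~Fino, A.~Otal and L.~Ugarte \cite{FOU}. Otal and Ugarte \cite{OU} then went through the unimodular non-solvable Lie algebras one by one and found that only $\fsl(2,\C)$ occurs. In arbitrary dimension, A.~Andrada and A.~Tolcachier \cite{AT} gave an obstruction in terms of the Koszul form, which rules out compact semisimple groups. The second question goes back to a conjecture of K.~Hasegawa \cite{Ha}. It is now known that a simply connected nilpotent group with a left-invariant complex structure is biholomorphic to $\C^n$ \cite{HRSTW}, whereas the cover of a complex solvmanifold need not be Stein \cite{Ka}.

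In this paper we answer the second question completely and the first one at the level of the Levi factor, in every dimension and with arbitrary compact isotropy. We do not classify the radicals, which would include classifying all nilpotent Lie algebras with a complex structure. Section 1 fixes the setting. In Section 2 we show that the Calabi--Yau condition forces the complexified group to be the product of two complex conjugate subgroups, and that this factorization descends to Levi factors. Section 3 combines this with A.~Onishchik's list of decompositions of simple Lie algebras \cite{On62,On69}. The main result is Theorem \ref{main}: the universal cover is biholomorphic to
\[
\C^m\times H\times Q^r,\qquad Q=\{z\in\C^8\mid z_1^2+\dots+z_8^2=1\},
\]
with $H$ a simply connected complex semisimple group, and all these products occur. Section 4 treats left-invariant structures on Lie groups (Theorems \ref{groups} and \ref{semisimple}) and hypercomplex manifolds with holonomy in $\SL(n,\HH)$ (Theorem \ref{hyper}).

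\subsection{Review of homogeneous Hermitian manifolds}

All manifolds are connected. We call a compact Hermitian manifold $M$ \emph{locally homogeneous} if the holomorphic isometries of its universal cover act transitively. An example is a compact quotient $\Gamma\backslash G$ of a Lie group with a left-invariant complex structure and any compatible left-invariant metric. We write $\rho$ for the Chern--Ricci form, the curvature form of the anticanonical bundle. The condition $c_1^{BC}(M)=0$ means that $\rho=i\partial\bar\partial f$ for a real function $f$ on $M$.

\begin{df}
A \emph{homogeneous Calabi--Yau space} $(X,G)$ consists of a simply connected Hermitian manifold $X$ with $\rho=0$ and a simply connected unimodular Lie group $G$ acting on $X$ transitively and almost effectively by holomorphic isometries.
\end{df}

\begin{lemma}\label{compact}
Let $M$ be a compact locally homogeneous Hermitian manifold with $c_1^{BC}(M)=0$ and universal cover $X$. Let $G$ be the universal cover of the identity component of the group of holomorphic isometries of $X$. Then $(X,G)$ is a homogeneous Calabi--Yau space.
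\end{lemma}

\begin{proof}
The trace of $\rho=i\partial\bar\partial f$ is constant by local homogeneity. Evaluating at a maximum and at a minimum of $f$ shows that it vanishes. By the strong maximum principle $f$ is constant, so $\rho=0$. The group of holomorphic isometries contains $\pi_1(M)$ as a cocompact lattice, hence it is unimodular.
\end{proof}

Let $(X,G)$ be a homogeneous Calabi--Yau space of complex dimension $n$ and $K$ the stabilizer of a point $o$. Then $K$ is connected. A Killing field is determined by its $1$-jet at $o$, so $\Ad(K)$ preserves an inner product on $\fg$. Since $\fk$ meets the centre of $\fg$ trivially, the Killing form $B$ of $\fg$ is negative definite on $\fk$.

For $x\in\fg$ let $Z_x$ be the $(1,0)$-part of the fundamental vector field, and extend $x\mapsto Z_x$ complex linearly to $\fg_\C$. These vector fields are holomorphic. The complex subalgebra $\fp=\{x\in\fg_\C\mid Z_x(o)=0\}$ satisfies
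\begin{equation}\label{p}
\fp+\bar\fp=\fg_\C,\qquad \fp\cap\bar\fp=\fk_\C .
\end{equation}
Conversely, for a connected compact subgroup $K\subset G$, a subalgebra with \eqref{p} defines an invariant complex structure on $G/K$. If $\fp$ is semisimple, it acts trivially on $\Lambda^n(\fg_\C/\fp)$. Then $G/K$ has an invariant holomorphic volume form, and $\rho=0$ for every invariant Hermitian metric, compare \cite{Ko}.

We shall use repeatedly that for a complex subspace $W$ of the complexification of a real vector space $V$,
\begin{equation}\label{real}
W+\bar W=V_\C\quad\Longleftrightarrow\quad V+W=V_\C .
\end{equation}
We denote by $G_\C$ the simply connected group with Lie algebra $\fg_\C$, by $\iota\colon G\to G_\C$ the natural homomorphism, and by $P,\bar P\subset G_\C$ the connected subgroups with Lie algebras $\fp,\bar\fp$. Their universal covering groups are $P_+$ and $P_-$, respectively.

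\section{The factorization of the complexified group}

\subsection{Transitivity of the complexification}

By \eqref{p} the set $\bar PP$ is open in $G_\C$. The next proposition gives a condition under which it is the whole group.

\begin{prop}\label{factor}
Let $\fg$ be a unimodular real Lie algebra and $\fp\subset\fg_\C$ a complex subalgebra of codimension $n$ with $\fp+\bar\fp=\fg_\C$. Let $\varphi\in\Lambda^n\fg_\C^*$ be a non-zero decomposable form with kernel $\fp$. Suppose that
\begin{enumerate}[a)]
\item the Killing form $B$ of $\fg_\C$ is non-degenerate on $\fp\cap\bar\fp$,
\item there is a homomorphism $c\colon\fg\to i\R$ whose complex linear extension satisfies $\ad^*(x)\varphi=-c(x)\varphi$ for all $x\in\fp$.
\end{enumerate}
Then $G_\C=\bar PP=\iota(G)P$.
\end{prop}

\begin{proof}
Let $\chi\colon G_\C\to\C^*$ be the character with differential $c$. As $c$ is imaginary on $\fg$, condition b) and its conjugate read
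\[
\Ad^*(p)\varphi=\chi(p)^{-1}\varphi\quad(p\in P),\qquad
\Ad^*(q)\bar\varphi=\chi(q)\bar\varphi\quad(q\in\bar P).
\]
Put $d=\dim_\C(\fp\cap\bar\fp)$. By unimodularity, a volume element identifies the $G_\C$-modules $\Lambda^{2n}\fg_\C^*$ and $\Lambda^d\fg_\C$. Consider the holomorphic map
\[
v\colon G_\C\to\Lambda^d\fg_\C,\qquad v(h)=\chi(h)\,\bar\varphi\wedge\Ad^*(h)\varphi .
\]
It satisfies $v(qhp)=\Ad(q)v(h)$. Extend $B$ to $\Lambda^d\fg_\C$ by Gram determinants, with $B(v,v)=v^2$ if $d=0$. The holomorphic function $B(v,v)$ is constant on the open set $\bar PP$, hence on $G_\C$. This constant is non-zero by a), because $v(e)$ spans $\Lambda^d(\fp\cap\bar\fp)$. Therefore $v$ has no zeros, which means that
\begin{equation}\label{transversal}
\bar\fp+\Ad(h)\fp=\fg_\C\qquad\text{for all }h\in G_\C .
\end{equation}
Thus every double coset $\bar PhP$ is open, and there is only one since $G_\C$ is connected.

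Applying \eqref{transversal} to $\bar h^{-1}h$ shows that $\Ad(h)\fp$ and its conjugate span $\fg_\C$. By \eqref{real} we get $\fg+\Ad(h)\fp=\fg_\C$. So all double cosets $\iota(G)hP$ are open as well.
\end{proof}

\begin{theorem}\label{complexhom}
For a homogeneous Calabi--Yau space $(X,G)$ we have $G_\C=\bar PP$. The subgroup $P$ is closed and $X$ is biholomorphic to $G_\C/P$.
\end{theorem}

\begin{proof}
Condition a) holds since $B$ is definite on $\fk$. The canonical bundle of $X$ is flat, so it has a non-zero parallel section $\Omega$. This section is holomorphic, and $g^*\Omega=\chi(g)\Omega$ for a unitary character $\chi$ of $G$. Define the holomorphic map
\[
\Phi\colon X\to\Lambda^n\fg_\C^*,\qquad \Phi(z)(x_1,\dots,x_n)=\Omega_z(Z_{x_1},\dots,Z_{x_n}).
\]
Then $\Phi(gz)=\chi(g)\Ad^*(g)\Phi(z)$. Differentiating gives $Z_x\Phi=(d\chi(x)+\ad^*x)\Phi$ for $x\in\fg$, and so for all $x\in\fg_\C$. At $o$ and for $x\in\fp$ the left side vanishes. This is condition b) for $\varphi=\Phi(o)$, and Proposition \ref{factor} applies.

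In particular $G\times P_+$ acts transitively on $G_\C$ by left and right translations. The stabilizer of $e$ is connected because $G_\C$ is simply connected. Its Lie algebra is the diagonal copy of $\fg\cap\fp=\fk$, so it projects onto $K$. Hence $\iota(g)p\mapsto g\cdot o$ is a well-defined smooth map $G_\C\to X$. Since $\iota(K)\subset P$, its fibres are the cosets of $P$. Thus $P$ is closed and we obtain a $G$-equivariant diffeomorphism $G_\C/P\to X$. Its differential is complex linear at the origin, hence everywhere.
\end{proof}

\subsection{Passing to Levi factors}

Let $\fs$ be the quotient of $\fg$ by its radical, $\pi\colon\fg_\C\to\fs_\C$ the projection, and $S_\C$ the simply connected group of $\fs_\C$. Put $\fk'=[\fk,\fk]_\C$. As $K$ acts completely reducibly on $\fp$, it preserves a Levi subalgebra $\fl\subset\fp$ by a theorem of Mostow \cite{Mo}. Then $\fl$ is an ideal and a Levi subalgebra of $\fl+\fk_\C$, so $\fk'\subset\fl$. We write
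\[
\fl_0=\pi(\fl)\cong\fl
\]
and denote the corresponding connected subgroup of $S_\C$ by $L_0$. The use of homotopy types in the next proof follows Onishchik's approach to factorizations \cite{On62,On69}.

\begin{prop}\label{levi}
For a homogeneous Calabi--Yau space we have
\[
2\dim_\C\fl=\dim_\C\fs_\C+\dim_\C\fk',\qquad
\fl_0+\bar\fl_0=\fs_\C,\qquad \fl_0\cap\bar\fl_0=\pi(\fk'),\qquad \bar\fl\cap\fk_\C=\fk' .
\]
\end{prop}

\begin{proof}
By Theorem \ref{complexhom}, $G_\C=(P_-\times P_+)/\Delta$, where the Lie algebra of $\Delta$ is the diagonal copy of $\fk_\C$. Since $\pi_1(G_\C)=\pi_2(G_\C)=0$, the group $\Delta$ is connected and simply connected. Let $L_-\subset P_-$, $L_+\subset P_+$ and $\Delta'\subset\Delta$ be the Levi subgroups corresponding to $\bar\fl$, $\fl$ and $\fk'$. A simply connected Lie group retracts onto its Levi subgroup. By the five lemma, the holomorphic map
\[
F\colon Y=(L_-\times L_+)/\Delta'\longrightarrow G_\C\longrightarrow S_\C
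\]
is a homotopy equivalence.

Passing to compact real forms, each of $Y$ and $S_\C$ is homotopy equivalent to a closed simply connected manifold whose real dimension is its complex dimension. Hence $\dim Y=\dim S_\C$, which is the first identity. An invariant holomorphic volume form of $S_\C$ has non-zero integral over the compact real form, so it is not exact. Its pull-back by $F$ is therefore non-zero. As $F$ is equivariant, it is a submersion everywhere, which is the second identity. The third follows by counting dimensions.

For the last one it suffices to consider $x=x_1+ix_2\in\bar\fl$ with $x_1,x_2$ in the centre of $\fk$. The commuting elements $\pi(x_1)$ and $i\pi(x_2)$ are the elliptic and the hyperbolic part of the semisimple element $\pi(x)$. The semisimple subalgebra $\bar\fl_0$ contains $\pi(x)$, hence both parts. Being real, $\pi(x_1)$ and $\pi(x_2)$ lie in $\fl_0\cap\bar\fl_0=\pi(\fk')$. They also centralize this algebra, so they vanish. Since $\pi$ is injective on $\bar\fl$, we get $x=0$.
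\end{proof}

\begin{prop}\label{split}
The manifold $X$ is biholomorphic to $\C^m\times S_\C/L_0$ for some $m\geq0$. Moreover $S_\C/L_0\cong L_-/K'$, where $K'\subset L_-$ is the connected subgroup with Lie algebra $\fk'$.
\end{prop}

\begin{proof}
By Theorem \ref{complexhom}, $P_-$ acts holomorphically and transitively on $X$. The stabilizer $K_\C$ is connected and has Lie algebra $\fk_\C$. Let $R$ be the radical of $P_-$. The connected subgroup with Lie algebra $\bar\fl+\fk_\C$ has the form $AL_-$, where $A\subset R$ is a connected complex subgroup.

The group $R$ is simply connected, complex and solvable. Coordinates of the second kind along a flag of ideals give a complex submanifold $C\cong\C^m$ of $R$ such that the multiplication $C\times A\to R$ is biholomorphic. Therefore
\[
X=P_-/K_\C\cong C\times AL_-/K_\C\cong\C^m\times L_-/(L_-\cap K_\C).
\]
The group $L_-\cap K_\C$ is connected because $X$ is simply connected. By Proposition \ref{levi} it equals $K'$.

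Finally, Proposition \ref{factor} applies to $(\fs,\fl_0)$ with $c=0$, since $\fl_0$ and $\fl_0\cap\bar\fl_0$ are semisimple. So $L_-$ acts transitively on the simply connected space $S_\C/L_0$, with stabilizer $K'$.
\end{proof}

\section{Classification of the universal covers}

\subsection{Decompositions of complex simple Lie algebras}

We need the following classification.

\begin{theorem}[Onishchik \cite{On62,On69}]\label{table}
Let a complex simple Lie algebra $\ft$ be the sum of two proper complex semisimple subalgebras $\fu,\fv$. Up to the order of $\fu$ and $\fv$, the isomorphism types appear in the following table. The sum remains $\ft$ when the summand in brackets is omitted.
\[
\begin{array}{lllll}
\toprule
\ft&\fu&\fv&\fu\cap\fv&\\
\midrule
\fsl_{2n}&\fsp_{2n}&\fsl_{2n-1}&\fsp_{2n-2}&n\geq2\\
\so_{2n}&\so_{2n-1}&\fsl_n&\fsl_{n-1}&n\geq4\\
\so_{4n}&\so_{4n-1}&\fsp_{2n}\,[\oplus\,\fsl_2]&\fsp_{2n-2}\,[\oplus\,\fsl_2]&n\geq2\\
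\so_7&\fg_2&\so_6&\fsl_3&\\
\so_7&\fg_2&\so_5&\fsl_2&\\
\so_8&\so_7&\so_7&\fg_2&\\
\so_{16}&\so_{15}&\so_9&\so_7&\\
\bottomrule
\end{array}
\]
\end{theorem}

Here and below, $\fsl_n$, $\so_n$, $\fsp_{2n}$ and $\fg_2$ denote complex Lie algebras. A real semisimple Lie algebra is called \emph{complex} if it underlies a complex one. We also use that every automorphism of a simple Lie algebra fixes a non-zero vector \cite{BM}. First we extend the table to real subalgebras.

\begin{lemma}\label{realtable}
Let a complex simple Lie algebra $\ft$ be the sum of two proper real semisimple subalgebras $\fu,\fv$. Up to their order, one of the following holds.
\begin{enumerate}[a)]
\item There are complex simple subalgebras $\fa,\fb$ from the table with $\ft=\fa+\fb$, such that $\fu=\fa$, and $\fv$ is $\fb$ or the direct sum of $\fb$ with $\fsl_2$ or a real form of $\fsl_2$.
\item $\ft=\so_8$, the subalgebra $\fu$ is a real form of $\ft$, $\fv\cong\so_7$ is a complex subalgebra, and $\fu\cap\fv$ is a real form of $\fg_2$.
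\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a complex simple algebra is the sum of a real form and a proper complex semisimple subalgebra $\fm$. By \eqref{real} it equals $\fm+\bar\fm$, and $\fm\cong\bar\fm$. By the table the algebra is $\so_8$, with $\fm\cong\so_7$ and $\fm\cap\bar\fm\cong\fg_2$.

Let $\hat\fu,\hat\fv$ be the complex spans of $\fu,\fv$. They are semisimple. A proper real subalgebra whose complex span is the whole simple algebra is a real form. If both $\fu$ and $\fv$ were real forms of $\ft$, then $\fu\cap\fv=0$ by dimension. But the product of the two conjugations has a non-zero fixed space, which both conjugations preserve and on which they agree. Hence $\fu\cap\fv\neq0$, a contradiction.

If $\hat\fu=\ft\neq\hat\fv$, the observation gives $\ft=\so_8$ and $\hat\fv\cong\so_7$. Since $28+21<56$, the algebra $\fv$ is not a real form of $\hat\fv$. So $\fv=\hat\fv$, and b) holds.

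If both spans are proper, they appear in the table. Let $\fa\subset\hat\fu$ and $\fb\subset\hat\fv$ be the simple ideals of rank at least two. Projecting $\hat\fu=\fu+(\hat\fu\cap\hat\fv)$ to $\fa$ writes $\fa$ as the sum of the image of $\fu$ and a proper complex semisimple subalgebra. Since $\fa\not\cong\so_8$, the image of $\fu$ is not a real form, so it is $\fa$. Thus $\fu$ has a simple ideal mapping onto $\fa$. This ideal maps trivially to a possible summand $\fsl_2$, whence $\fa\subset\fu$. In the same way $\fb\subset\fv$, and a) holds.
\end{proof}

\begin{lemma}\label{moves}
Let $\fh$ be a real semisimple Lie algebra and $\ft$ a complex simple one. Let $\lambda,\mu\colon\fh\to\ft$ be real homomorphisms with $\lambda-\mu$ surjective. Then the subalgebra $\fh'=\ker(\lambda-\mu)$ is semisimple. Up to isomorphism, its simple ideals arise from those of $\fh$ by one of the following moves:
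\begin{enumerate}[(I)]
\item delete one ideal isomorphic to $\ft$;
\item replace two complex ideals of dimension less than $\dim\ft$ by one complex simple algebra which embeds into both;
\item for $\ft=\so_8$ only: replace an ideal $\so_7$ and a real form of $\so_8$ by a real form of $\fg_2$ which embeds into both.
\end{enumerate}
\end{lemma}

\begin{proof}
We exhibit an ideal $\fc\subset\fh$ with $(\lambda-\mu)(\fc)=\ft$ such that $\fh'\cap\fc$ is simple or zero. The exact sequence $0\to\fh'\cap\fc\to\fh'\to\fh/\fc\to0$ then shows that $\fh'\cong(\fh'\cap\fc)\oplus\fh/\fc$.

Suppose that one of the homomorphisms, say $\lambda$, is onto. Let $\fc$ be the simple ideal with $\lambda(\fc)=\ft$. If $\mu(\fc)\neq0$, both homomorphisms vanish on all other simple ideals, so $\lambda-\mu$ is bijective on $\fc$. Then $\mu^{-1}\lambda$ is an automorphism of $\fc$ without non-zero fixed vectors, which is impossible. Hence $\mu(\fc)=0$ and $\fh'\cap\fc=0$. This is (I).

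Otherwise Lemma \ref{realtable} applies to $\lambda(\fh)$ and $\mu(\fh)$. It gives simple ideals $\fc_1,\fc_2\subset\fh$ with $\ft=\lambda(\fc_1)+\mu(\fc_2)$. They are distinct: otherwise we are in the case $\so_8=\so_7+\so_7$, and the surjection $\lambda-\mu$ would factor through a single $\so_7$. Comparing isomorphism types now gives $\mu(\fc_1)=\lambda(\fc_2)=0$. For $\fc=\fc_1\oplus\fc_2$ we get $\fh'\cap\fc\cong\lambda(\fc_1)\cap\mu(\fc_2)$. This is (II) or (III).
\end{proof}

\subsection{The Levi factor and the universal cover}\label{secmain}

We return to a homogeneous Calabi--Yau space $(X,G)$. Write $\fs_\C=\ft_1\oplus\dots\oplus\ft_N$ with simple ideals of non-decreasing dimension. By Proposition \ref{levi} and \eqref{real}, the real linear map
\[
\fh_0=\fs\oplus\fl_0\longrightarrow\fs_\C,\qquad(x,y)\longmapsto x-y,
\]
is onto. Let $\fh_j$ be the kernel of its first $j$ components. The $j$-th component maps $\fh_{j-1}$ onto $\ft_j$ and is a difference of two homomorphisms. By induction, $\fh_j$ is semisimple and arises from $\fh_{j-1}$ by a move of Lemma \ref{moves}. The sequence ends with
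\begin{equation}\label{end}
\fh_N\cong\fs\cap\fl_0\cong[\fk,\fk].
\end{equation}
This algebra is compact. In particular it has no complex simple ideal.

\begin{lemma}\label{small}
If $\fh_{j-1}$ has a complex simple ideal $\fc$ with $\dim\fc<\dim\ft_j$, then $\fc\cong\so_7$, $\dim_\C\ft_j\leq28$, and a move of type (III) occurs.
\end{lemma}

\begin{proof}
Follow $\fc$ through the moves. A move (II) involving it replaces it by a complex simple subalgebra, which we follow in turn. By \eqref{end} the ideal must disappear at some step $i\geq j$. It is too small to be deleted by (I). So step $i$ is of type (III) and $\ft_i=\so_8$. Thus $\fc$ contains $\so_7$ and $\dim_\C\fc<\dim_\C\ft_j\leq28$, which forces $\fc\cong\so_7$.
\end{proof}

\begin{theorem}\label{main}
Let $(X,G)$ be a homogeneous Calabi--Yau space, for instance the universal cover of a compact locally homogeneous Hermitian manifold with $c_1^{BC}=0$.
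\begin{enumerate}[a)]
\item Every non-compact simple ideal of a Levi subalgebra of $\fg$ is complex or isomorphic to $\so(7,1)$.
\item $X$ is biholomorphic to $\C^m\times H\times Q^r$, where $m,r\geq0$, $H$ is a simply connected complex semisimple Lie group, possibly trivial, and $Q$ is the $7$-dimensional affine quadric.
\end{enumerate}
Conversely, each product in b) is the universal cover of a compact locally homogeneous Hermitian manifold with trivial canonical bundle.
\end{theorem}

\begin{proof}
a) Let $\fa$ be a simple ideal of $\fs$ which is neither compact nor complex. By \eqref{end} some move removes it, and this move must be of type (III). So $\fa$ is a real form of $\so_8$, and it is replaced by a real form of $\fg_2$ contained in it. No move affects a real form of $\fg_2$. This form therefore survives in $\fh_N$ and is compact. Among the non-compact algebras $\so(p,8-p)$, only $\so(7,1)$ has a maximal compact subalgebra containing the compact form of $\fg_2$.

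b) By Proposition \ref{split} it suffices to treat $S_\C/L_0$. Write $S_\C=T_1\times\dots\times T_N$. Let $L_j$ be the image of $L_0$ in $T_1\times\dots\times T_j$ for $j\geq1$, and put $N_j=L_j\cap T_j$.

The Lie algebra of $N_j$ is the image in $\ft_j$ of the kernel of $\fl_0\to\ft_1\oplus\dots\oplus\ft_{j-1}$. This kernel is a complex ideal of $\fh_{j-1}$. By Lemma \ref{small}, its image is $0$, or $\ft_j$, or a subalgebra $\so_7$ of $\ft_j=\so_8$. In each case there is a complex submanifold $C_j\subset T_j$ for which the multiplication
\[
C_j\times N_j^0\longrightarrow T_j
\]
is biholomorphic, where $N_j^0$ is the identity component. In the first two cases take $C_j=T_j$ or a point. In the third case we may assume, by triality, that $N_j^0=\Spin(7,\C)$ is the stabilizer of a unit vector of $\C^8$. Left multiplication by complex octonions of norm one is a holomorphic section of $\mathrm{SO}(8,\C)\to Q$. It lifts to $\Spin(8,\C)$ because $Q$ is simply connected, and we take its image $C_j\cong Q$.

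We claim that the multiplication
\begin{equation}\label{product}
(C_1\times\dots\times C_j)\times L_j\longrightarrow T_1\times\dots\times T_j
\end{equation}
is biholomorphic. For $j=1$ this holds because $N_1=L_1$ is connected. Suppose it holds for $j-1$. Then $L_{j-1}$ is simply connected, so the kernel $N_j$ of $L_j\to L_{j-1}$ is connected. Given $(s,t)$ with $s\in T_1\times\dots\times T_{j-1}$ and $t\in T_j$, write $s=cl$ by the induction hypothesis and lift $l$ to $(l,u)\in L_j$. All lifts of $l$ have the form $(l,nu)$ with $n\in N_j$, and the equation $t=c_jnu$ has a unique solution $(c_j,n)\in C_j\times N_j$. So \eqref{product} is a holomorphic bijection, which proves the claim. For $j=N$ we obtain $S_\C/L_0\cong C_1\times\dots\times C_N$.

The converse follows by taking products of the manifolds in Examples \ref{exH} and \ref{exQ} below.
\end{proof}

\subsection{Examples}

\begin{ex}\label{exH}
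Complex tori are covered by $\C^m$. A simply connected complex semisimple group $H$ has a cocompact lattice $\Gamma$ \cite{Bo}. The quotient $\Gamma\backslash H$ is complex parallelizable, and it is locally homogeneous for any left-invariant Hermitian metric.
\end{ex}

\begin{ex}\label{exQ}
The compact quotients of the quadric are known from the theory of Clifford--Klein forms \cite{KY}. In our terms they arise as follows. Let $\phi$ be the standard $\mathrm G_2$-form on $\R^7$, and let $\fp\subset\so_8$ be the stabilizer of the Cayley form $e^0\wedge\phi+*\phi$, so that $\fp\cong\so_7$. Compose the usual conjugation of $\so_8$ with the reflection $e_0\mapsto-e_0$. The fixed algebra is $\fg\cong\so(7,1)$, and $\bar\fp$ is the stabilizer of $-e^0\wedge\phi+*\phi$. Hence $\fp\cap\bar\fp=\fg_2$, its real points form the compact real form, and $\fp+\bar\fp=\so_8$ by dimension.

Thus $X=\Spin_0(7,1)/\mathrm G_2$ has an invariant complex structure and an invariant holomorphic volume form. By Theorem \ref{complexhom} it is biholomorphic to $\Spin(8,\C)/\Spin(7,\C)\cong Q$. Torsion-free cocompact lattices of $\Spin_0(7,1)$ give compact quotients.
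\end{ex}

\begin{rem}
Neither hypothesis can be dropped. The non-unimodular algebra $L_{6,3}$ of \cite[Remark 2.7]{OU} has Levi factor $\fsl(2,\R)$ and a closed $(3,0)$-form. Without $c_1^{BC}=0$, even the cover of a solvmanifold can fail to be Stein \cite{Ka}.
\end{rem}

\section{Lie groups and hypercomplex manifolds}

\subsection{Left-invariant complex structures}

A complex structure on a Lie algebra $\fg$ is given by a subalgebra $\fp$ with $\fg_\C=\fp\oplus\bar\fp$. We call it \emph{Chern--Ricci flat} if $\rho=0$ for one, and hence every, compatible left-invariant metric. This holds if $\fg$ has a non-zero closed $(n,0)$-form. By Lemma \ref{compact} it also holds if some compact quotient $\Gamma\backslash G$ has $c_1^{BC}=0$. So it holds whenever such a quotient has trivial or torsion canonical bundle, even if the trivialization is not invariant.

\begin{theorem}\label{groups}
Let $G$ be a simply connected unimodular Lie group with a Chern--Ricci flat left-invariant complex structure. Then its Levi factor $S$ is isomorphic to a complex semisimple Lie group, and $G$ is biholomorphic to $\C^m\times S$, where $S$ carries a bi-invariant complex structure. Moreover, $\fl\cong\fs$ as real Lie algebras.
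\end{theorem}

\begin{proof}
In Section \ref{secmain} we now have $\fh_N=0$. A move (III) would leave a real form of $\fg_2$ in $\fh_N$, so there is none. By Lemma \ref{small} there is no move (II) either. All moves are of type (I), and therefore $\fs\oplus\fl_0\cong\ft_1\oplus\dots\oplus\ft_N$ as real Lie algebras. Hence $\fs$ is complex. Then $\fs_\C\cong\fs\oplus\fs$, so $\fl\cong\fs$. Proposition \ref{split} gives $G\cong\C^m\times L_-\cong\C^m\times S$.
\end{proof}

The algebra $\fsl(2,\C)$ has no non-trivial real representation of dimension less than four, and a unimodular Lie algebra of dimension two is abelian. This recovers \cite[Theorem 2.9]{OU} and settles the next dimension.

\begin{cor}
The only non-solvable unimodular Lie algebras of dimension at most $8$ with a Chern--Ricci flat complex structure are $\fsl(2,\C)$ and $\fsl(2,\C)\oplus\R^2$.
\end{cor}

In the semisimple case we can list all the complex structures.

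\begin{df}
\emph{Triangular} complex structures are defined recursively, starting from the zero algebra. Let $\fp'\subset\fg'_\C$ be triangular, let $\ft$ be a complex simple Lie algebra, and let $\psi\colon\fp'\to\ft$ be a complex homomorphism. Regard $\fg=\fg'\oplus\ft$ as a real Lie algebra, so that $\fg_\C=\fg'_\C\oplus\ft\oplus\bar\ft$. Then
\[
\fp=\{(x,\psi(x),y)\mid x\in\fp',\ y\in\bar\ft\}
\]
is a triangular complex structure on $\fg$.
\end{df}

\begin{theorem}\label{semisimple}
A complex structure on a real semisimple Lie algebra is Chern--Ricci flat if and only if it is triangular. In that case it has a closed $(n,0)$-form. In particular, a compact quotient of a simple Lie group with a left-invariant complex structure has $c_1^{BC}=0$ if and only if the complex structure is bi-invariant.
\end{theorem}

\begin{proof}
By induction, a triangular $\fp$ is semisimple and satisfies $\fg_\C=\fp\oplus\bar\fp$. So it has a closed $(n,0)$-form.

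Conversely, let $\fp$ be Chern--Ricci flat. By Theorem \ref{groups}, $\fg$ is complex and $\fp=\fl\cong\fg$. Call a simple ideal of $\fg_\C$ or of $\fp$ \emph{large} if it has the maximal dimension that occurs. If $\fp$ has $a$ large ideals, then $\fg_\C$ has $2a$. A large ideal of $\fp$ projects non-trivially only to large ideals of $\fg_\C$, and then isomorphically. When it does so, all other simple ideals of $\fp$ project trivially to that ideal.

Suppose that every large ideal of $\fp$ projects onto at least two ideals of $\fg_\C$. Then it projects onto exactly two, and these pairs partition the large ideals of $\fg_\C$. Let $\fu$ be their sum. The image of $\fp$ in $\fu$ is a sum of $a$ graphs of isomorphisms, and so is the image of $\bar\fp$. The two images span $\fu$, so they meet trivially by dimension. Now follow the two pairings alternately until they close up to a cycle. The composition of the isomorphisms along the cycle is an automorphism of a simple ideal. Transporting a non-zero fixed vector around the cycle gives a non-zero element of both images, a contradiction.

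Hence some simple ideal of $\fg_\C$, which we call $\bar\ft$, lies in $\fp$. It differs from its conjugate $\ft$, so $\fg_\C=\fg'_\C\oplus\ft\oplus\bar\ft$ for an ideal $\fg'\subset\fg$. The ideal of $\fp$ complementary to $\bar\ft$ lies in $\fg'_\C\oplus\ft$. Its projection $\fp'$ to $\fg'_\C$ satisfies $\fp'+\bar\fp'=\fg'_\C$. By dimension this sum is direct and the projection is injective. So the complementary ideal is the graph of a homomorphism $\psi\colon\fp'\to\ft$. As $\fp'$ is semisimple, it is Chern--Ricci flat, and it is triangular by induction.
\end{proof}

\subsection{Holonomy in $\SL(n,\HH)$}

A hypercomplex manifold $(M^{4n},I,J,K)$ has a unique torsion-free connection preserving the three complex structures, the Obata connection. Suppose that its holonomy group lies in $\SL(n,\HH)$. Then every complex structure in the sphere spanned by $I,J,K$ has a parallel, hence holomorphic, volume form. This is the case for all hypercomplex nilmanifolds \cite{BDV}, but not for all hypercomplex solvmanifolds \cite{AT}. We call a compact hyperhermitian manifold locally homogeneous if the triholomorphic isometries of its universal cover act transitively.

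\begin{theorem}\label{hyper}
Let $M^{4n}$ be a compact locally homogeneous hyperhermitian manifold with Obata holonomy in $\SL(n,\HH)$. Let $G$ be a connected unimodular transitive Lie group of triholomorphic isometries of the universal cover $X$, for example the identity component of the full group. Then the radical of $G$ acts transitively, and $X$ is biholomorphic to $\C^{2n}$ for each of its complex structures.

In particular, if a compact quotient $\Gamma\backslash G$ has a left-invariant hypercomplex structure with holonomy in $\SL(n,\HH)$, then $G$ is solvable.
\end{theorem}

\begin{proof}
Replace $G$ by its universal cover. By Lemma \ref{compact}, $\rho=0$ for each of the complex structures $\cos t\,I+\sin t\,J$, $t\in[0,\pi]$. So each makes $(X,G)$ a homogeneous Calabi--Yau space. We obtain a continuous family of subalgebras $\fp_t\subset\fg_\C$ with $\fp_\pi=\bar\fp_0$. By Proposition \ref{levi}, their Levi subalgebras all have the same dimension.

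Semisimple subalgebras are stable under small deformations of the ambient Lie bracket \cite{PR}. Thus for $t'$ near $t$, a Levi subalgebra of $\fp_t$ admits a homomorphism into $\fp_{t'}$ close to the inclusion. By Whitehead's lemma, nearby homomorphisms of a semisimple algebra into $\fg_\C$ are conjugate under $G_\C$ \cite{NR}. By dimension the image is a Levi subalgebra of $\fp_{t'}$. Hence the $G_\C$-conjugacy class of the Levi subalgebras of $\fp_t$ is locally constant in $t$, and so constant.

For the Levi subalgebra $\fl$ of $\fp=\fp_0$ we conclude that $\bar\fl=\Ad(h)\fl$ with $h\in G_\C$. By Theorem \ref{complexhom} we can write $h=qp$ with $q\in\bar P$ and $p\in P$. Then
\[
\Ad(p)\fl=\Ad(q^{-1})\bar\fl\subset\fp\cap\bar\fp=\fk_\C ,
\]
so $\dim\fl\leq\dim\fk'$. Proposition \ref{levi} now gives $\dim\fs_\C\leq\dim\fk'$. Hence $[\fk,\fk]$ is a Levi subalgebra of $\fg$, and the radical is transitive. Moreover $L_0=S_\C$, so $(X,I)\cong\C^{2n}$ by Proposition \ref{split}. The same applies to every complex structure of the sphere. For $\Gamma\backslash G$ we have $\fk=0$, and therefore $\fs=0$.
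\end{proof}

\begin{rem}
The hypothesis concerns the full holonomy group. The quaternionic Hopf surface is a quotient of $\R\times\mathrm{SU}(2)$ with flat Obata connection, but its holonomy contains a non-trivial dilation.
\end{rem}

\end{document}
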